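\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\Nasc}{\operatorname{Nasc}}
\newcommand{\Ram}{\operatorname{Ram}}
\newcommand{\br}{\operatorname{br}}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Growth series of alternating subgroups of Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The alternating subgroup of every Coxeter group of finite rank has a rational
growth series with respect to Bourbaki's generators, also when descent sets are
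recorded. More generally, the Poincar\'e series of a Coxeter group is rational
for arbitrary nonnegative integer weights on the simple reflections. For other
generating sets, the growth rate of an alternating subgroup can be
transcendental.
\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system with $S=\{s_0,s_1,\ldots,s_n\}$. The elements of
even length form the {\it alternating subgroup} $W^+$, which Bourbaki presents on
the generators $R=\{r_1,\ldots,r_n\}$, where $r_i=s_0s_i$. Brenti, Reiner and
Roichman \cite{BRR} developed the combinatorics of this presentation. They
computed the growth series
$$
W^+(R\cup R^{-1};q)=\sum_{w\in W^+}q^{\ell_{R\cup R^{-1}}(w)}
$$
when $s_0$ is {\it evenly-laced}, that is, when no product $s_0s_i$ with
$i\geq1$ has odd order. In \cite[\S 3.4]{BRR} they raise the problem of counting
$W^+$ by length and descent statistics in general. We prove that these generating
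functions are always rational, and that this depends on the choice of generators:
$$
\begin{matrix}
\text{an arbitrary finite generating set}&&
  \text{can be transcendental (Section~\ref{arbitrary-section})}\\
|&&\\
R\cup R^{-1},\ s_0\text{ arbitrary}&&
  \text{rational (Section~\ref{weighted-section})}\\
|&&\\
R\cup R^{-1},\ s_0\text{ evenly-laced}&&\text{rational \cite{BRR}.}
\end{matrix}
$$

The length $\ell_{R\cup R^{-1}}(w)$ is the least weight of a reduced word for
$w$, where $s_0$ has weight $0$ and the other letters have weight $1$. If
conjugate generators have equal weights, then all reduced words for $w$ have the
same weight, and rationality follows from the classical recursion over parabolic
subgroups \cite{Serre}. Otherwise one has to optimize over all reduced words, and
the recursion fails. Rationality then follows from general theorems if $W$ is
affine \cite{Benson} or word-hyperbolic \cite{Cannon,Gromov}. For relatively
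hyperbolic groups, the results of \cite{NS,AC} concern specially chosen
generating sets.

Section~\ref{general-section} proves a structure theorem for reduced words in an
arbitrary Coxeter group (Theorem~\ref{commutation-theorem}). If $p$ lies below
$w$ in the weak order, then {\it every} reduced word for $w$ can be made to pass
within a bounded distance of $p$ by {\it commutation moves alone}. The only
obstruction is an irreducible affine parabolic subsystem, of rank at least three,
that contains many inversions of $w$ on each side of $p$. Commutation moves
preserve weight, so the theorem allows one to cut the optimization problem at
$p$.

Section~\ref{weighted-section} deduces the main result. For every Coxeter system
of finite rank and every function $L:S\to\NN$, the series
$$
\sum_{w\in W}x^{\ell_S(w)}q^{\ell_L(w)}
$$
is rational, where $\ell_L(w)$ is the least $L$-weight of a word for $w$. It
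stays rational when one prescribes the behavior of $\ell_L$ near $w$
(Theorem~\ref{weighted-theorem}). In particular, for every choice of $s_0$, the
joint distribution of length, descent set and nonascent set on $W^+$ has a
rational generating function (Theorem~\ref{alternating-theorem}). The proof gives
an algorithm for this function, though not a closed formula.

Section~\ref{arbitrary-section} constructs an irreducible right-angled Coxeter
system and a finite generating set of $W^+$, containing $R\cup R^{-1}$, whose
growth series involves an elliptic integral and whose growth rate is a
transcendental number (Theorem~\ref{transcendental-theorem}). Stoll \cite{Stoll}
discovered that rationality can depend on the generating set, using nilpotent
groups. We know of no earlier example among automatic groups or CAT(0) groups.

\tableofcontents

\section{Reduced words in the general case}
\label{general-section}

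Throughout, $S$ is finite, and all constants may depend on $(W,S)$. We write
$\ell=\ell_S$ for the Coxeter length, $\leq$ for the right weak order, and
$\NN=\{0,1,2,\ldots\}$. The {\it distance} between $u$ and $w$ is
$\ell(u^{-1}w)$. Standard facts about Coxeter groups can be found in \cite{BB}.

\subsection{Weighted length}

\begin{defn}
For any function $L:S\to\NN$, let $\ell_L(w)$ be the minimum of
$L(t_1)+\cdots+L(t_k)$ over all factorizations $w=t_1\cdots t_k$ with $t_i\in S$.
\end{defn}

By the deletion condition, the minimum is attained on a reduced word. Clearly
\begin{equation}
\label{triangle}
\ell_L(uv)\leq\ell_L(u)+\ell_L(v)
\qquad\text{and}\qquad
|\ell_L(wg)-\ell_L(w)|\leq\ell_L(g).
\end{equation}

\begin{example}
\label{Bourbaki-weight}
If $L(s_0)=0$ and $L(s_i)=1$ for $i\geq1$, then
$\ell_L(w)=\ell_{R\cup R^{-1}}(w)$ for all $w\in W^+$, by
\cite[Proposition 2.2.3]{BRR}.
\end{example}

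\subsection{Roots and parabolic subsystems}

Let $\Phi=\Phi^+\sqcup-\Phi^+$ be the root system of the standard geometric
representation, with simple roots $\alpha_s$ and form
$(\alpha_s|\alpha_t)=-\cos(\pi/m_{st})$. Put
$$
N(w):=\{\beta\in\Phi^+: w^{-1}\beta\notin\Phi^+\}.
$$
Then $u\leq w$ if and only if $N(u)\subseteq N(w)$, and the distance between $u$
and $w$ is the size of the symmetric difference $N(u)\sd N(w)$.

\begin{defn}
A root $\beta$ {\it separates} $u$ from $w$ if $u^{-1}\beta$ and $w^{-1}\beta$
have opposite signs. It separates two subsets of $W$ if it separates each element
of one from each element of the other. It {\it cuts} a subset if it separates two
elements of that subset.

Two roots $\beta,\gamma$ {\it cross} if all four pairs of signs of
$(w^{-1}\beta,w^{-1}\gamma)$ occur as $w$ runs through $W$. A positive root
$\beta$ {\it dominates} a positive root $\gamma$ if every $N(w)$ that contains
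$\beta$ also contains $\gamma$.
\end{defn}

For $J\subseteq S$, let $\Phi_J$ be the root system of $W_J$, which consists of
the roots in the span of $\{\alpha_s\}_{s\in J}$. Let $J^\perp$ be the set of
$s\in S\setminus J$ that commute with all of $J$. The sets $g\Phi_J$ with
$g\in W$ are the {\it parabolic subsystems}, and $|J|$ is the {\it rank} of
$g\Phi_J$.

\begin{proposition}
\label{standard-facts}
\ 
\begin{enumerate}
\item[(i)] There is a finite set $\mathcal C\subset(-1,1)$ that contains
$(\beta|\gamma)$ whenever $\beta$ and $\gamma$ cross. If two distinct roots
$\beta,\gamma\in N(w)$ do not cross, then one dominates the other and
$(\beta|\gamma)\geq1$.
\item[(ii)] Every intersection $\Phi_J\cap g\Phi_I$ has the form $u\Phi_{J'}$
with $u\in W_J$ and $J'\subseteq J$.
\item[(iii)] The roots that cut $gW_J$ are those of $g\Phi_J$. The distance
between two cosets $gW_I$ and $g'W_{I'}$ is the number of positive roots
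separating them.
\end{enumerate}
\end{proposition}
\begin{proof}
For (i) see \cite[\S 2]{BH} and \cite[\S\S 4.5, 4.7]{BB}, and for (ii) see
\cite[Lemma 2.25]{AB}. The first assertion of (iii) holds because
$\bigcup_{u\in W_J}N(u)=\Phi_J\cap\Phi^+$. For the second, take a closest pair
$c,c'$ in the two cosets. Then $c^{-1}c'$ has no left descent in $I$ and no right
descent in $I'$, so no root separating $c$ from $c'$ cuts either coset.
\end{proof}

By (ii), any set of roots lies in a smallest parabolic subsystem, its
{\it closure}. We fix two constants:
$$
k_0:=|\mathcal C|+2,\qquad
f_0:=\text{the largest size of a finite parabolic subsystem.}
$$

The descent used in the next proof is familiar from the theory of imaginary roots
and imaginary cones; compare \cite{Fu2}.

\begin{proposition}
\label{nested-pair}
Let $\beta\neq\beta'$ be roots with $(\beta|\beta')\geq1$, and write their
closure as $\Psi=g\Phi_J$. Then $J$ is connected, and every root orthogonal to
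$\beta-\beta'$ lies in $g\Phi_J\cup g\Phi_{J^\perp}$. Unless $J$ is of affine
type, at most $f_0$ of these roots lie in $\Psi$.
\end{proposition}
\begin{proof}
We may take $g=e$, and we are free to move the pair by elements of $W_J$. Make
$\beta$ simple, and if necessary apply the reflection in $\beta$, so that $\beta$
and $\beta'$ have opposite signs. Then $\pm(\beta-\beta')=\xi+\eta$ for positive
roots $\xi,\eta\in\Phi_J$ with $(\xi|\eta)\leq-1$.

Suppose that $(\xi+\eta|\alpha_s)>0$ for some $s$. Then $s\in J$. Neither $\xi$
nor $\eta$ equals $\alpha_s$, since $1+(\xi|\eta)\leq0$. Replace $\xi,\eta$ by
the positive roots $s\xi,s\eta$. The depth of one of them drops by one, and the
depth of the other rises by at most one \cite[Lemma 4.6.2]{BB}, so only finitely
many pairs can be reached in this way. The sum of the coordinates of $\xi+\eta$
strictly decreases, so the process stops. We arrive at
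$$
\delta:=\xi+\eta=\sum_{s\in J}c_s\alpha_s,\qquad
(\delta|\alpha_s)\leq0\ \text{ for all }s\in S.
$$
Every $c_s$ is positive, since $\Phi_J$ is the closure of $\{\xi,\eta\}$. The set
$J$ is connected, since $\xi$ and $\eta$ have connected supports and are not
orthogonal.

A root orthogonal to $\delta$ is supported on $I:=\{s:(\delta|\alpha_s)=0\}$, and
$I\setminus J=J^\perp$. Such a root therefore lies in
$\Phi_{I\cap J}\cup\Phi_{J^\perp}$.

Let $I'$ be a connected component of $I\cap J$, and put
$\delta'=\sum_{s\in I'}c_s\alpha_s$. Then $(\delta'|\alpha_s)\geq0$ for all
$s\in I'$, with equality throughout if and only if $I'=J$. By the
Perron--Frobenius theorem, the least eigenvalue of the Gram matrix of $I'$ has an
eigenvector with positive entries. Pairing it with $\delta'$ shows that this
eigenvalue is zero if $I'=J$ and positive otherwise. Hence either $J$ is affine
or $\Phi_{I\cap J}$ is finite.
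\end{proof}

\begin{defn}
For each subsystem $\Psi$ as in Proposition~\ref{nested-pair}, fix an expression
$\Psi=g\Phi_J$. Call $J$ the {\it type} of $\Psi$, and call the coset
$C(\Psi):=gW_{J\cup J^\perp}$ its {\it core}.
\end{defn}

By the proposition, the set $\Psi^\perp$ of roots orthogonal to $\Psi$ is the
parabolic subsystem $g\Phi_{J^\perp}$. Thus the roots that cut $C(\Psi)$ are
exactly those of $\Psi\cup\Psi^\perp$. Note also that $\Psi=c\,\Phi_J$ for every
$c\in C(\Psi)$.

\subsection{Pencils}

\begin{defn}
A {\it pencil} is a set of at least two pairwise noncrossing roots contained in
some $N(w)$. It is {\it uniform} if all pairs of its members have the same
closure.
\end{defn}

A pencil is totally ordered by dominance. Any two or more members of a uniform
pencil form a uniform pencil with the same closure.

\begin{proposition}
\label{pencil-proposition}
\ 
\begin{enumerate}
\item[(i)] For every $m\geq2$ there is a number $\Ram(m)$ such that any
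$\Ram(m)$ roots of any $N(w)$ include a uniform pencil of size $m$.
\item[(ii)] Suppose that a root $\gamma$ crosses $k_0$ members of a uniform
pencil with closure $\Psi$. Then $\gamma$ is orthogonal to the difference of two
of these members, and $\gamma\in\Psi\cup\Psi^\perp$.
\end{enumerate}
\end{proposition}
\begin{proof}
If $k$ roots have all pairwise products equal to the same $c\neq1$, then their
Gram matrix has rank at least $k-1$, so $k\leq|S|+1$. By
Proposition~\ref{standard-facts}(i) and Ramsey's theorem, a large subset of
$N(w)$ therefore contains a large pencil. Applying Ramsey's theorem again, we
find a pencil of size $m$ in which the closures of all pairs have the same rank.

Let $\beta$ and $\beta''$ be its least and greatest members, let $g\Phi_J$ be
their closure, and let $\beta'$ be any member. Both $\beta$ and $\beta''$ cut
$gW_J$, so there are $u,u'\in gW_J$ with $\beta''\in N(u)$ and
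$\beta\notin N(u')$. By dominance, $\beta'$ separates $u$ from $u'$, and so
$\beta'\in g\Phi_J$. The closure of any pair thus lies in $g\Phi_J$ and has the
same rank, so it equals $g\Phi_J$. This proves (i).

In (ii), two of the members have the same product with $\gamma$, because
$k_0>|\mathcal C|$. Now apply Proposition~\ref{nested-pair}.
\end{proof}

\begin{proposition}
\label{core-proposition}
Let $\Psi$ and $\Psi'$ be closures of uniform pencils of size $k_0$.
\begin{enumerate}
\item[(i)] Let $c\leq w$. If each of $N(c)$ and $N(w)\setminus N(c)$ contains a
uniform pencil of size $k_0$ with closure $\Psi$, then $c\in C(\Psi)$.
\item[(ii)] If $\Psi'\subseteq\Psi^\perp$, then
$C(\Psi)\cap C(\Psi')\neq\emptyset$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) If $c\notin C(\Psi)$, then some root $\gamma$ separates $c$ from $C(\Psi)$.
Since $c\leq w$, one of the elements $e,w$ lies on the same side of $\gamma$ as
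$c$. Each member of one of the two pencils separates that element from $c$. It
also cuts $C(\Psi)$, which lies on the other side of $\gamma$, so it crosses
$\gamma$. By Proposition~\ref{pencil-proposition}(ii), the root $\gamma$ cuts
$C(\Psi)$, a contradiction.

(ii) If the cores are disjoint, then some root $\gamma$ separates them. Every
root of $\Psi'$ cuts both cores, and hence crosses $\gamma$. As before, $\gamma$
cuts $C(\Psi')$, a contradiction.
\end{proof}

\subsection{Commutation classes}

\begin{defn}
Let $\mathcal J$ be the collection of subsets $J\subseteq S$ of irreducible
affine type with $|J|\geq3$. A {\it flat} is a parabolic subsystem $g\Phi_J$ with
$J\in\mathcal J$.
\end{defn}

Work of Krammer \cite{Krammer}, Caprace \cite{Caprace} and Caprace--Marquis
\cite{CM} shows that two long pencils which cross each other are essentially
either orthogonal or contained in one flat. That dichotomy reappears in the next
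proof. The additional point is that orthogonality forces the {\it letters} of
every reduced word to commute past each other.

\begin{theorem}
\label{commutation-theorem}
For every $M\geq1$ there is a constant $K(M)$ with the following property. Let
$p,w\in W$, and assume that no flat contains both $M$ roots of $N(w)\cap N(p)$
and $M$ roots of $N(w)\setminus N(p)$. Then every reduced word for $w$ can be
transformed, by interchanging adjacent commuting letters, into a word having a
prefix whose product $p'$ satisfies
$$
\ell(p^{-1}p')\leq K(M)+|N(p)\setminus N(w)|.
$$
\end{theorem}
\begin{proof}
Label the $i^{th}$ position of the reduced word $(t_1,\ldots,t_l)$ by the root
$t_1\cdots t_{i-1}\alpha_{t_i}$. This identifies the positions with $N(w)$. The
{\it heap order} $\prec$ on $N(w)$ is generated by putting position $i$ below
position $j$ whenever $i<j$ and $m_{t_it_j}\neq2$. Its linear extensions are the
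words in the commutation class \cite[\S 1.2]{Stembridge}, and a commutation move
carries the labels along with the letters. Hence every order ideal equals $N(p')$
for a prefix $p'$ of some word in the class.

Call a pair $\beta\prec\gamma$ {\it bad} if $\beta\notin N(p)$ and
$\gamma\in N(p)$. Choose a maximal family of disjoint bad pairs, and let $Z$ be
the set of roots occurring in it. The order ideal generated by
$(N(w)\cap N(p))\setminus Z$ differs from $N(w)\cap N(p)$ only inside $Z$. So it
is enough to show that
$$
|Z|<K(M):=2\Ram(\Ram(m)),\qquad\text{where }m:=\max(M,f_0k_0^2)+5k_0.
$$

Suppose not. Using Proposition~\ref{pencil-proposition}(i) twice, we find bad
pairs $\beta_i\prec\gamma_i$ for $1\leq i\leq m$, such that the $\beta_i$ form a
uniform pencil with closure $\Psi$ and the $\gamma_i$ form a uniform pencil with
closure $\Psi'$. Number them so that $\beta_1,\ldots,\beta_m$ occur in this order
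in the word. For $i\leq j$, the root $\beta_i$ then occurs before $\gamma_j$.
These two roots cross: the four pairs of signs occur at $e$, at $w$, at $p$, and
at a prefix ending between them. Thus each $\gamma_j$ with $j\geq k_0$ is
orthogonal to the difference of two of $\beta_1,\ldots,\beta_{k_0}$, and lies in
$\Psi\cup\Psi^\perp$.

\smallskip\noindent
{\bf Case 1.} At most one $\gamma_j$ lies in $\Psi^\perp$.

Then at least $m-k_0$ of the $\gamma_j$ with $j\geq k_0$ lie in $\Psi$, and more
than $f_0$ of these are orthogonal to the same difference. By
Proposition~\ref{nested-pair}, the type of $\Psi$ is irreducible affine. Its rank
is at least three, because $\Psi$ contains two crossing roots. So $\Psi$ is a
flat containing $M$ of the $\beta_i$ and $M$ of the $\gamma_j$, contrary to the
hypothesis.

\smallskip\noindent
{\bf Case 2.} Two of the $\gamma_j$ lie in $\Psi^\perp$.

Then their closure $\Psi'$ lies in $\Psi^\perp$. Let $J,J'$ be the types of
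$\Psi,\Psi'$, and put $I=J\cup J^\perp$ and $I'=J'\cup(J')^\perp$. By
Proposition~\ref{core-proposition}(ii), the two cores share an element $c_0$.
Since $\Psi=c_0\Phi_J$ and $\Psi'=c_0\Phi_{J'}$ are orthogonal, we have
$J'\subseteq J^\perp$.

As $m>4k_0$, there is an index $i$ such that each of $\beta_i$ and $\gamma_i$ has
$k_0$ members of its own pencil on either side of it in the word. Let $c$ be the
prefix ending just before $\beta_i$, and let $c'$ be the prefix ending just after
$\gamma_i$. Proposition~\ref{core-proposition}(i) gives $c\in C(\Psi)$ and
$c'\in C(\Psi')$. Hence the letter in position $\beta_i$ lies in $J$, the letter
in position $\gamma_i$ lies in $J'$, and
\begin{equation}
\label{two-parabolics}
c^{-1}c'=(c^{-1}c_0)(c_0^{-1}c')\in W_IW_{I'}.
\end{equation}

Because $\beta_i\prec\gamma_i$, the factor of our word that spells $c^{-1}c'$ has
a subword which is a walk from $J$ to $J'$ in the Coxeter diagram. Take a
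shortest such subword $(u_0,u_1,\ldots,u_{k+1})$. Its letters are distinct, and
$u_1,\ldots,u_k$ lie outside $J\cup J'$. Also $k\geq1$, since
$J'\subseteq J^\perp$. Now $u_1$ is adjacent to $J$ and $u_k$ is adjacent to
$J'$, so
\begin{equation}
\label{end-letters}
u_1\notin I\qquad\text{and}\qquad u_k\notin I'.
\end{equation}
No braid or commutation move applies to $(u_1,\ldots,u_k)$, so it is the only
reduced word for $y=u_1\cdots u_k$. Moreover $y$ lies below $c^{-1}c'$ in the
Bruhat order. By \eqref{two-parabolics} and the deletion condition, $c^{-1}c'$
has a reduced word consisting of letters from $I$ followed by letters from $I'$.
By the subword property, so does $y$. This contradicts \eqref{end-letters}.
\end{proof}

\begin{corollary}
\label{cut-corollary}
Let $p,w,M$ be as in Theorem~\ref{commutation-theorem}, and let
$K\geq K(M)+|N(p)\setminus N(w)|$. Then for every $L:S\to\NN$,
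$$
\ell_L(w)=\min_{\ell(h)\leq K}\bigl(\ell_L(ph)+\ell_L(h^{-1}p^{-1}w)\bigr).
$$
\end{corollary}
\begin{proof}
The inequality $\leq$ is \eqref{triangle}. For the reverse inequality, apply the
theorem to a reduced word of least weight and take $h=p^{-1}p'$.
\end{proof}

\begin{example}
If $\mathcal J$ is empty, then the prefixes from any one commutation class for
$w$ come within distance $K(1)$ of every element of the weak interval $[e,w]$.
This fails in type $\tilde A_2$. There each commutation class is a single word,
while weak intervals contain arbitrarily large parallelograms of alcoves.
\end{example}

\section{The case of a weighted length}
\label{weighted-section}

We now arrange $W$ into a rooted tree in which a flat is traversed essentially in
one step, so that Corollary~\ref{cut-corollary} applies at every vertex. The
counting then follows Cannon's method of cone types \cite{Cannon}. A vertex may
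have infinitely many children, and these are summed using the periodicity of
affine groups.

\subsection{A spanning tree}

Put $m_0:=\Ram(k_0)$ and $D:=m_0+f_0$. By Proposition~\ref{standard-facts}(ii), a
parabolic subsystem properly contained in a flat is finite. This has two
consequences:
\begin{enumerate}
\item[(F1)] Two distinct flats share at most $f_0$ roots.
\item[(F2)] If $\Psi$ is a flat, then any $m_0$ roots of $\Psi\cap N(w)$ include
a uniform pencil of size $k_0$ whose closure is $\Psi$.
\end{enumerate}
For (F2), note that the form is not positive definite on the span of a pencil, so
the closure of a pencil is infinite.

Write $w=w^Jw_J$ for the usual parabolic factorization, and recall that
\begin{equation}
\label{suffix-roots}
N(w)\setminus N(w^J)=N(w)\cap w\Phi_J
\end{equation}
is a set of size $\ell(w_J)$.

\begin{proposition}
\label{disjoint-types}
If $J\neq J'$ lie in $\mathcal J$ and $\ell(w_J),\ell(w_{J'})\geq D$, then
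$J\cap J'=\emptyset$.
\end{proposition}
\begin{proof}
The elements $u=w_J^{-1}$ and $u'=w_{J'}^{-1}$ lie below $w^{-1}$. Comparing
signs at $e,u,u',w^{-1}$ shows that each root of $N(u')\setminus\Phi_J$ crosses
each root of $N(u)\setminus\Phi_{J'}$. By (F1), the latter set has at least $m_0$
elements. So (F2) and Proposition~\ref{pencil-proposition}(ii) give
$N(u')\subseteq\Phi_{J'\cap(J\cup J^\perp)}$. Since $|N(u')|>f_0$, this forces
$J'\subseteq J\cup J^\perp$. The set $J'$ is connected and is not contained in
$J$, so $J'\subseteq J^\perp$.
\end{proof}

\begin{defn}
Fix total orders on $\mathcal J$ and on $S$, and let $w\neq e$. If
$\ell(w_J)\geq D$ for some $J\in\mathcal J$, then the {\it parent} of $w$ is
$w^J$ for the first such $J$. Otherwise it is $ws$ for the first right descent
$s$ of $w$. This makes $W$ a tree with root $e$. We count each element among its
own descendants.
\end{defn}

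\begin{proposition}
\label{clean-ancestors}
If $w$ is a descendant of $p$, then $p\leq w$, and no flat contains both $D$
roots of $N(p)$ and $D$ roots of $N(w)\setminus N(p)$.
\end{proposition}
\begin{proof}
The first assertion is clear. Suppose that a flat $\Psi$, of type $J$, violates
the second. Follow the tree from $w$ to $p$, watching which roots are removed
from the set $N(\cdot)$. A step $v\mapsto vs$ removes one root. By
\eqref{suffix-roots}, a step $v\mapsto v^{J'}$ removes all the remaining roots of
the flat $v\Phi_{J'}$, and no others. This flat is not $\Psi$, since $N(p)$ meets
$\Psi$. So by (F1), each step removes at most $f_0$ roots of $\Psi$.

Consider the last step that removes a root of $\Psi$, and let $v$ be the vertex
where it starts. Then $N(w)\setminus N(v)$ contains at least $D-f_0=m_0$ roots of
$\Psi$, and $N(v)$ contains at least $D$ of them. By (F2) and
Proposition~\ref{core-proposition}(i), we have $v\in C(\Psi)$. Hence
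$\Psi=v\Phi_J$ and $\ell(v_J)\geq D$. The step therefore has the form
$v\mapsto v^{J'}$ with $\ell(v_{J'})\geq D$, and $J'\neq J$ by the previous
paragraph. Proposition~\ref{disjoint-types} now shows that $v\Phi_{J'}$ is
disjoint from $\Psi$. So the step removes no root of $\Psi$, a contradiction.
\end{proof}

Let $\Sigma$ be the set of positive roots that dominate at most $D$ others. This
set is finite, by Fu's extension \cite{Fu1} of the theorem of Brink and Howlett
\cite{BH}. Put
$$
\tau(w):=N(w^{-1})\cap\Sigma.
$$
These sets are the states of a known automaton for reduced words; see \cite{DH}.

\begin{proposition}
\label{tree-types}
The set $\mathcal D(p):=\{v\in W: pv\text{ is a descendant of }p\}$ depends only
on $\tau(p)$. Whether $pv$ is a child of $p$ depends only on $\tau(p)$ and $v$.
\end{proposition}
\begin{proof}
A root of $N(u)$ dominates only roots of $N(u)$, so $N(u)\subseteq\Sigma$
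whenever $\ell(u)\leq D$. Thus $\tau(w)$ determines which elements of length at
most $D$ lie below $w^{-1}$. In particular it determines the right descents of
$w$, and the set $J$ or letter $s$ used to define the parent of $w$.

If $ws>w$, then $N((ws)^{-1})=\{\alpha_s\}\cup sN(w^{-1})$. For
$\gamma\in N(w^{-1})$, the root $s\gamma$ dominates at least as many roots as
$\gamma$ does, because $\gamma$ does not dominate $\alpha_s$. Hence
$$
\tau(ws)=(\{\alpha_s\}\cup s\tau(w))\cap\Sigma.
$$
So $\tau(p)$ and $v$ determine whether $p\leq pv$ and, if so, they determine
$\tau(pv)$.

Suppose that $p<pv$. If the parent of $pv$ is defined by a letter $s$, then it
equals $p$ exactly when $v=s$. If it is defined by a set $J$, then it equals $p$
exactly when $v\in W_J$ and $p$ has no right descent in $J$. This proves the
second assertion, and the first follows by induction along the tree.
\end{proof}

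\subsection{Affine parabolic subgroups}

Let $J\in\mathcal J$, and let $\Lambda\cong\ZZ^d$ be the translation subgroup of
$W_J$. Choosing representatives for the cosets $\Lambda u$ identifies $W_J$ with
finitely many copies of $\ZZ^d$. Call a subset of $W_J$, or an integer-valued
function on $W_J$, {\it definable} if on each copy it is first-order definable in
$(\ZZ,+,\leq)$.

We use two classical facts \cite{GS,ES}. A subset of $\ZZ^k$ is definable if and
only if it is the image of a regular language under a monoid homomorphism. Every
such set is a finite disjoint union of sets $a+\NN b_1+\cdots+\NN b_j$ with the
$b_i$ linearly independent. The next statement is a variant of Benson's theorem
\cite{Benson}.

\begin{proposition}
\label{affine-proposition}
Fix $p,g\in W$ and $L:S\to\NN$.
\begin{enumerate}
\item[(i)] The function $u\mapsto\ell_L(pug)$ on $W_J$ is definable.
\item[(ii)] If $Y\subseteq W_J$ is definable, then
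$\sum_{u\in Y}x^{\ell(u)}q^{\ell_L(pu)}$ is a rational function.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $X$ be the subgraph of the Cayley graph of $(W,S)$ induced on the elements at
distance at most $\ell(p)+\ell(g)$ from $W_J$. Suppose that $c$ lies on a reduced
path from $p^{-1}$ to $ug$. A root separating $c$ from $W_J$ must also separate
one of the two endpoints from $W_J$. So $c\in X$ by
Proposition~\ref{standard-facts}(iii). Consequently $\ell_L(pug)$ is the least
weight of a path from $p^{-1}$ to $ug$ {\it inside $X$}.

The group $\Lambda$ acts freely on $X$ with finitely many orbits. After choosing
orbit representatives, each directed edge of the finite quotient graph carries a
displacement in $\Lambda$ and a weight. The paths between two given vertices of
the quotient form a regular language. Hence, for fixed $u_0\in W_J$, the set
$$
\{(\lambda,j)\in\Lambda\times\ZZ:\text{ some path in $X$ from $p^{-1}$ to
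$\lambda u_0g$ has weight }j\}
$$
is definable. Taking the least $j$ preserves definability, which proves (i).

For (ii), apply (i) to $L$ and to the constant weight $1$. On each copy of
$\ZZ^d$, the set of triples $(u,\ell(u),\ell_L(pu))$ with $u\in Y$ is then
definable. Decompose it as above. Each $b_i$ has positive $\ell$-coordinate,
since there are finitely many elements of each length. Each piece therefore
contributes a monomial divided by a product of factors $1-x^aq^b$ with $a\geq1$.
\end{proof}

\subsection{The generating function}

\begin{defn}
Given $L$, the {\it $k$-profile} of $w\in W$ is the function
$$
g\longmapsto\ell_L(wg)-\ell_L(w)\qquad\text{on }\{g\in W:\ell(g)\leq k\}.
$$
By \eqref{triangle}, there are only finitely many $k$-profiles.
\end{defn}

\begin{theorem}
\label{weighted-theorem}
Let $(W,S)$ be any Coxeter system of finite rank, let $L:S\to\NN$ be any
function, and let $k\geq0$. Let $\Omega$ be the set of elements of $W$ with a
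prescribed $k$-profile. Then
$$
\sum_{w\in\Omega}x^{\ell(w)}q^{\ell_L(w)}
$$
is a rational function of $x$ and $q$. In particular, taking $k=0$, this holds
for $\Omega=W$.
\end{theorem}
\begin{proof}
Put $K=K(D+k)+k$. Define the {\it state} $\sigma(p)$ to be the pair consisting of
$\tau(p)$ and the $K$-profile of $p$. There are finitely many states. Let
$$
F_p:=\sum_{v\in\mathcal D(p),\ pv\in\Omega}
x^{\ell(v)}q^{\ell_L(pv)-\ell_L(p)}\ \in\ \ZZ[q^{\pm1}][[x]].
$$
The series in the theorem is $F_e$.

We claim that $F_p$ depends only on $\sigma(p)$. Let $v\in\mathcal D(p)$ and
$\ell(g)\leq k$. The sets $N(pvg)$ and $N(pv)$ differ in at most $k$ roots. So by
Proposition~\ref{clean-ancestors}, the elements $p$ and $pvg$ satisfy the
hypothesis of Theorem~\ref{commutation-theorem} with $M=D+k$, and
$|N(p)\setminus N(pvg)|\leq k$. Corollary~\ref{cut-corollary} gives
$$
\ell_L(pvg)-\ell_L(p)=
\min_{\ell(h)\leq K}\bigl(\ell_L(ph)-\ell_L(p)+\ell_L(h^{-1}vg)\bigr).
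$$
The right side involves $p$ only through its $K$-profile. Hence $\sigma(p)$ and
$v$ determine both $\ell_L(pv)-\ell_L(p)$ and the $k$-profile of $pv$. Together
with Proposition~\ref{tree-types}, this proves the claim.

For each state $\sigma$, choose an element $p$ with that state, and write
$F_\sigma=F_p$. Sorting the descendants of $p$ by the child they descend from
gives
\begin{equation}
\label{linear-system}
F_\sigma=\epsilon_\sigma+\sum_{\sigma'}a_{\sigma\sigma'}F_{\sigma'},
\qquad
a_{\sigma\sigma'}:=
\sum_{\substack{pu\text{ a child of }p\\ \sigma(pu)=\sigma'}}
x^{\ell(u)}q^{\ell_L(pu)-\ell_L(p)},
\end{equation}
where $\epsilon_\sigma$ is $1$ if $p\in\Omega$ and $0$ otherwise.

Each $a_{\sigma\sigma'}$ is rational. Indeed, finitely many children have
$u\in S$. The others are sorted by the set $J\in\mathcal J$ that defines their
parent. Such a $J$ contributes only if $p=p^J$, and it then contributes those
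$u\in W_J$ for which $\tau(pu)$ selects $J$ and $\sigma(pu)=\sigma'$. A root
$\beta\in\Sigma$, with reflection $s_\beta$, lies in $\tau(pu)$ if and only if
$\ell(pus_\beta)<\ell(pu)$. So these conditions on $u$ are definable by
Proposition~\ref{affine-proposition}(i), and
Proposition~\ref{affine-proposition}(ii) applies.

Finally, every $a_{\sigma\sigma'}$ is divisible by $x$. The determinant of the
finite linear system \eqref{linear-system} is therefore $1$ modulo $x$, and
Cramer's rule shows that every $F_\sigma$ is rational.
\end{proof}

\subsection{Bourbaki's generators and descent statistics}

Following \cite[\S 3.4]{BRR}, the {\it descent set} and the {\it nonascent set}
of $w\in W^+$ are
$$
\begin{aligned}
\Des(w)&:=\{r\in R\cup R^{-1}:\ell_{R\cup R^{-1}}(wr)<\ell_{R\cup R^{-1}}(w)\},\\
\Nasc(w)&:=\{r\in R\cup R^{-1}:\ell_{R\cup R^{-1}}(wr)\leq\ell_{R\cup R^{-1}}(w)\}.
\end{aligned}
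$$
They determine the symmetrized versions considered there. For
$A\subseteq R\cup R^{-1}$, write ${\bf t}^A=\prod_{r\in A}t_r$ and
${\bf u}^A=\prod_{r\in A}u_r$.

\begin{theorem}
\label{alternating-theorem}
For every Coxeter system $(W,S)$ of finite rank and every $s_0\in S$, the series
$$
\sum_{w\in W^+}{\bf t}^{\Des(w)}{\bf u}^{\Nasc(w)}q^{\ell_{R\cup R^{-1}}(w)}
$$
is a rational function. In particular $W^+(R\cup R^{-1};q)$ is rational, and the
growth rate of $(W^+,R\cup R^{-1})$ is an algebraic number.
\end{theorem}
\begin{proof}
Take $L$ as in Example~\ref{Bourbaki-weight}. The elements of $R\cup R^{-1}$ have
Coxeter length two, so the $2$-profile of $w\in W^+$ determines $\Des(w)$ and
$\Nasc(w)$. It is therefore enough to count the elements of $W^+$ with one given
$2$-profile.

If $F(x,q)$ is the corresponding series from Theorem~\ref{weighted-theorem}, then
these elements are counted by $G(x,q)=\frac12(F(x,q)+F(-x,q))$. Since
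$\ell\leq2\ell_L+1$, we have $G\in\ZZ[x][[q]]$, so we may set $x=1$. Write $BG=A$
with coprime $A,B\in\QQ[x,q]$. If $B(1,q)$ were zero, then $x-1$ would divide
both $A$ and $B$. Hence $G(1,q)=A(1,q)/B(1,q)$ is rational.
\end{proof}

\begin{example}
Let $W_J$ be finite, and form the {\it Wythoff graph} on $W/W_J$ by joining
$wW_J$ to $wsW_J$ for all $w\in W$ and $s\notin J$. The distance from $W_J$ to
$wW_J$ in this graph is $\ell_L(w)$, where $L$ is $0$ on $J$ and $1$ elsewhere.
Setting $x=1$ as above shows that every such graph has a rational growth series.
The Cayley graph of $(W^+,R\cup R^{-1})$ is the case $J=\{s_0\}$.
\end{example}

\begin{remark}
The proof is effective. The constants and the set $\Sigma$ can be computed from
the Coxeter matrix. Since the theory of $(\ZZ,+,\leq)$ is decidable, one can list
the states of the children of a given element, with a representative of each.
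Starting from $e$ and stopping when no new state appears produces the system
\eqref{linear-system}. The Ramsey numbers make this impractical as it stands.
\end{remark}

\section{The case of an arbitrary generating set}
\label{arbitrary-section}

Section~\ref{weighted-section} relied on the fact that commutation moves preserve
weight. We now show that rationality can be lost by enlarging $R\cup R^{-1}$.

\subsection{A right-angled example}

Let $(W,S)$ have generators $s_0,s_1,\ldots,s_{12}$. For $i<j$, put $m_{ij}=2$ if
$i$ and $j$ lie in two different sets among
$$
\{0\},\qquad\{1,2,3,4\},\qquad\{5,6\},\qquad\{7,8\},
$$
and put $m_{ij}=\infty$ otherwise. This system is irreducible, since $s_9$
commutes with no other generator. Rename $r_9,r_{10},r_{11},r_{12}$ as
$a,b,c_1,c_2$. Bourbaki's presentation \cite[Proposition 2.1.1]{BRR} has the
relations $r_i^{m_{0i}}=(r_i^{-1}r_j)^{m_{ij}}=e$, and so
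$$
W^+=P*F(a,b,c_1,c_2),\qquad P=U\times Q.
$$
Here $F$ denotes a free group, $U=\langle r_1,\ldots,r_4\rangle$ is a free
product of four groups of order two, and $Q=\langle r_5,\ldots,r_8\rangle$ is a
direct product of two infinite dihedral groups. The Cayley graph of $U$ is the
$4$-regular tree, and that of $Q$ is the square grid.

For $p=(u,v)\in P$, let $\|p\|$ be the larger of the word lengths of $u$ and $v$.
Let $\varphi:U\to Q$ be the homomorphism $r_i\mapsto r_{i+4}$, and put
$$
M_1:=\{(u,e):u\in U\},\qquad M_2:=\{(u,\varphi(u)):u\in U\}.
$$
Let $Y_j$ consist of the four elements of $M_j$ with $u\in\{r_1,\ldots,r_4\}$. On
$M_j$, the norm $\|\cdot\|$ agrees with the word length in $Y_j$.

\begin{defn}
Define symmetric generating sets $R\cup R^{-1}\subset A_0\subset A$ of $W^+$ by
$$
\begin{aligned}
A_0&:=\{p\in P:\|p\|=1\}\cup\{a,b,c_1,c_2\}^{\pm1},\\
A&:=A_0\cup\bigcup_{j=1,2}\Bigl(c_jY_jc_j^{-1}\cup\{abc_j^{-1}\}^{\pm1}\Bigr).
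\end{aligned}
$$
\end{defn}

\subsection{Length with respect to $A$}

Each $w\in W^+$ has a unique normal form. It is a word in the {\it free letters}
$a^{\pm1},b^{\pm1},c_1^{\pm1},c_2^{\pm1}$ and {\it syllables} from
$P\setminus\{e\}$, with no two syllables adjacent and no free letter adjacent to
its inverse. The length $\ell_{A_0}(w)$ is the number of free letters plus the
sum of the norms of the syllables.

\begin{defn}
Put $o_0=ab$, $o_1=c_1$, $o_2=c_2$, and
$$
E_{00}=M_1\cup M_2,\qquad E_{0j}=E_{j0}=E_{jj}=M_j\quad(j=1,2),\qquad
E_{12}=E_{21}=\emptyset.
$$
A {\it bracket} of $w$ is a factor $o_i\,p\,o_j^{-1}$ of its normal form with
$p\in E_{ij}$. Here $p=e$, meaning that there is no syllable, is allowed when
$i\neq j$. Let $\br(w)$ be the number of brackets of $w$.
\end{defn}

Distinct brackets are disjoint, since the position of any one letter or syllable
of a bracket determines the rest of it.

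\begin{proposition}
\label{bracket-length}
For all $w\in W^+$ one has $\ell_A(w)=\ell_{A_0}(w)-2\br(w)$.
\end{proposition}
\begin{proof}
Call the right side $\lambda(w)$. For $p\in M_j$, the element $c_jpc_j^{-1}$ is a
product of $\|p\|$ elements of $A$. Multiplying by $abc_j^{-1}$ on the left, by
its inverse on the right, or by both, we see that two letters can be saved in
every bracket. Hence $\ell_A\leq\lambda$.

For the reverse inequality, it suffices to show that
$|\lambda(wy)-\lambda(w)|\leq1$ for all $y\in A$. This is clear for $y\in A_0$:
changing a final syllable affects no bracket, and appending a free letter creates
at most one.

For the remaining generators, write elements of $W^+$ as $hp$, where $p\in P$ and
the normal form of $h$ does not end in a syllable. Put $\varepsilon_j(h,p)=1$ if
$h$ ends in some $o_i$ and $p\in E_{ij}$, and put $\varepsilon_j(h,p)=0$
otherwise. For $j=1,2$ we have
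\begin{equation}
\label{closing-c}
\lambda(hpc_j^{-1})=\lambda(h)+\|p\|+1-2\varepsilon_j(h,p),
\end{equation}
even when $p=e$ and $c_j^{-1}$ cancels the last letter of $h$.

An edge labelled $c_jyc_j^{-1}$, with $y\in Y_j$, joins some $hpc_j^{-1}$ to
$hpyc_j^{-1}$. Each $E_{ij}$ is either $M_j$ or empty, so
$\varepsilon_j(h,p)=\varepsilon_j(h,py)$. By \eqref{closing-c}, the value of
$\lambda$ changes by at most one.

An edge labelled $abc_j^{-1}$ joins some $hpb^{-1}a^{-1}$ to $hpc_j^{-1}$. Unless
$p=e$ and $h$ ends in $b$, we have
$$
\lambda(hpb^{-1}a^{-1})=\lambda(h)+\|p\|+2-2\varepsilon_0(h,p).
$$
This differs from \eqref{closing-c} by $\pm1$, because $E_{ij}\subseteq E_{i0}$.
If $p=e$ and $h$ ends in $ab$, then the two values are $\lambda(h)-2$ and
$\lambda(h)-1$. If $p=e$ and $h$ ends in $b$ but not in $ab$, then they are
$\lambda(h)$ and $\lambda(h)+1$.
\end{proof}

\subsection{The generating function revisited}

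For $E\subseteq P$, write $E(z)=\sum_{p\in E}z^{\|p\|}$. The series
$$
M_1(z)=M_2(z)=U(z)=\frac{1+z}{1-3z},\qquad
P(z)=(1-z)\sum_{k\geq0}(2\cdot3^k-1)(2k^2+2k+1)z^k
$$
are rational. The series $\kappa(z):=(M_1\cap M_2)(z)$ counts the kernel of
$\varphi$, that is, the closed walks without backtracking from the origin of the
square grid. The grid has $\binom{2k}{k}^2$ closed walks of length $2k$ from the
origin, so Grigorchuk's cogrowth formula (see \cite{Bartholdi}) gives
\begin{equation}
\label{cogrowth}
\kappa(z)=\frac{1-z^2}{1+3z^2}\sum_{k\geq0}\binom{2k}{k}^2
\Bigl(\frac{z}{1+3z^2}\Bigr)^{2k}
=\frac{1-z^2}{1+3z^2}\cdot\frac2\pi\,{\bf K}\Bigl(\frac{4z}{1+3z^2}\Bigr).
\end{equation}
Here ${\bf K}(\mu)=\int_0^{\pi/2}(1-\mu^2\sin^2\theta)^{-1/2}\,d\theta$ is the
complete elliptic integral of the first kind.

\begin{theorem}
\label{transcendental-theorem}
The growth series $T(z)=\sum_{w\in W^+}z^{\ell_A(w)}$ satisfies
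\begin{equation}
\label{T-formula}
\frac1{T(z)}=\frac1{P(z)}-\frac{3+5z}{1+z}+\frac{1-z}{1+z}
\left(\frac2{U(z)}+\frac{(1-2z)^2}{1-z^2-z^2\kappa(z)}\right).
\end{equation}
The growth rate of $(W^+,A)$ is a transcendental number. In particular, $T(z)$ is
neither rational nor algebraic.
\end{theorem}
\begin{proof}
We use the cluster method of Goulden and Jackson \cite{GJ}. By
Proposition~\ref{bracket-length}, the series $T(z)$ counts normal forms together
with a set of marked brackets, where the weight is $z^{\ell_{A_0}(w)}$ times
$z^{-2}-1$ for each mark. Call a marked bracket, or a free letter outside the
marked brackets, a {\it token}. The marked brackets $o_ipo_j^{-1}$ have total
weight
$$
y_{ij}=(z^{-2}-1)\,z^{|o_i|+|o_j|}\,(E_{ij}(z)-\delta_{ij}),
$$
where $|o_0|=2$ and $|o_1|=|o_2|=1$. Each $y_{ij}$ is a power series divisible by
$z$.

Say that two consecutive tokens {\it clash} if the last letter of the first is
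inverse to the first letter of the second. We are counting sequences that
alternate between elements of $P$ and tokens, begin and end in $P$, and never
have $e$ between two clashing tokens. Inclusion--exclusion on the violations of
this last condition gives
$$
\frac1{T(z)}=\frac1{P(z)}-X.
$$
Here $X$ is the total weight of the sequences of $k\geq1$ tokens in which all
consecutive pairs clash, each taken with the sign $(-1)^{k-1}$.

Let $X_t$ be the contribution of the sequences that begin with the free letter
$t$. Then $X_b=X_{b^{-1}}=z/(1+z)$. Let $t_i$ be the first letter of $o_i$, and
put $\xi_i=1-X_{t_i}$. Removing the first token gives
$$
X_{t_i^{-1}}=z\xi_i,\qquad
1-\xi_i=z(1-z\xi_i)+\sum_{j=0}^2y_{ij}\xi_j.
$$
Since $E_{00}(z)=2U-\kappa$, the second group of equations reads
$$
\begin{bmatrix}
1+z^2(2U-\kappa-1)&zU&zU\\ zU&U&0\\ zU&0&U
\end{bmatrix}
\begin{bmatrix}\xi_0\\ \xi_1\\ \xi_2\end{bmatrix}
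=\frac1{1+z}\begin{bmatrix}1\\1\\1\end{bmatrix}.
$$
Its solution is
$$
\xi_0=\frac{1-2z}{(1+z)(1-z^2-z^2\kappa)},\qquad
\xi_1=\xi_2=\frac1{(1+z)U}-z\xi_0.
$$
Substituting into $X=\frac{2z}{1+z}+3-(1-z)(\xi_0+\xi_1+\xi_2)$ yields
\eqref{T-formula}.

Let $\rho>0$ be the radius of convergence of $T$, so that the growth rate is
$1/\rho$. Since $A$ contains a basis of a free group of rank four,
$\rho\leq1/7$. The series $P,U,\kappa$ converge for $|z|<1/3$, so
\eqref{T-formula} continues $T$ meromorphically to that disc. By Pringsheim's
theorem, $\rho$ is a pole of $T$. Hence the right side of \eqref{T-formula}
vanishes at $\rho$.

Suppose that $\rho$ is algebraic. Then $P(\rho)$ and $U(\rho)$ are positive
algebraic numbers, and $1-2\rho\neq0$, so $\kappa(\rho)$ is algebraic. By
\eqref{cogrowth}, the number ${\bf K}(\mu)/\pi$ is algebraic for the algebraic
modulus $\mu=4\rho/(1+3\rho^2)\in(0,1)$. This contradicts Schneider's theorem
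\cite{Schneider} that $\omega/\pi$ is transcendental for every nonzero period
$\omega$ of an elliptic integral of the first kind with algebraic coefficients.

Finally, an algebraic power series with rational coefficients has its
singularities at algebraic points, so $T$ is not algebraic.
\end{proof}

\begin{example}
Formula \eqref{T-formula} gives $T(z)=1+44z+1510z^2+\cdots$. Indeed $|A|=44$, and
the elements with $\ell_A(w)=2$ comprise $636$ with no bracket, $784$ with one,
and $90$ with two.
\end{example}

\begin{remark}
The same proof, with the same series, applies when $U$ is a free group of rank
two, $Q=\ZZ^2$, and $\varphi$ is the abelianization map. So the right-angled
Artin group $(F_2\times\ZZ^2)*F_4$ also has a finite generating set with
transcendental growth rate.
\end{remark}

\begin{question}
For which Coxeter systems is the growth series of $W^+$ rational with respect to
every finite generating set?
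\end{question}

\end{document}
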